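# Bounded noise at a saddle-node gives a continuum of exact hysteresis exponents and a gap below 2/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** The area of a hysteresis loop grows with the sweep rate $R$ of the drive, and at a noise-free saddle-node the excess area scales as $R^{2/3}$. Simulations have suggested that noise keeps the power law but lowers its exponent continuously. For Gaussian white noise, recent work indicates that such exponents are only crossovers. We prove that bounded noise with long memory produces them as true asymptotic exponents, and we find which values can occur. For any stationary noise smaller than the spinodal field, we determine the switching delay and the mean excess area, up to constant factors, from the waiting time for a long stay of the noise at its extremes. Whenever arbitrarily long stays occur, the area exponent cannot exceed $(\sqrt{17}-3)/2\approx0.562$, however small the noise amplitude. This bound is sharp. For telegraph noise whose sojourn times have tail index $a>1$, the delay has a Weibull law on the scale $R^{2/(2+a)}$, and the area exponent is $\min\{a-1,\,2/(2+a)\}$. We obtain the amplitudes exactly.

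## I. INTRODUCTION

A bistable system that is driven at a finite rate $R$ switches late, and its hysteresis loop widens. Measurements on magnets, ferroelectrics, optical devices and Mott insulators [1–4] are usually summarized by

$$A-A_0\propto R^{\gamma_A},\tag{1}$$

where $A_0$ is the quasistatic area. Without noise $\gamma_A=2/3$ [2], but the measured values are widely scattered.

Kundu, Patel, Middey and Bansal [1] measured an exponent near $1/3$ in NdNiO$_3$. From Langevin simulations they concluded that noise preserves Eq. (1) and lowers the exponent continuously, to about $0.2$. Later studies of the same white-noise model disagree with this and with each other. Sun *et al.* [5] proposed a universal exponent $1/3$ below a crossover rate. Li *et al.* [6] found only the exponents $2/3$ and $1$, with crossovers between them, and a loop that closes as $R\to0$. Earlier, Berglund and Gentz [7] had proved estimates of the area for weak white noise, and Sides *et al.* [8] had shown that logarithmic laws can imitate powers over several decades.

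It thus remains to be decided whether noise at a saddle-node can give a true noise-dependent exponent with $A_0>0$, and which values are possible. We answer both questions for bounded noise, which leaves the static loop open. All our results are analytical.

### A. Landau dynamics with bounded noise

After rescaling, the relaxational dynamics in a quartic Landau free energy is

$$\dot\phi=\phi-\phi^3+H(t)+\xi(t).\tag{2}$$

The spinodal fields are $\pm H_s$, with $H_s=2/(3\sqrt3)$. Let $\Phi_-(u)$ and $\Phi_+(u)$ be the lower and upper stable roots of $\phi-\phi^3+u=0$. The field goes from $-3H_s$ to $3H_s$ and back at rate $R$, starting with $\phi\in[-2,-1]$. The area is $A=-\oint\phi\,dH$.

The noise is any stationary process with $|\xi|\le\sigma$, where $0<\sigma<H_s$. We assume no Markov property, mixing or symmetry. The interval $[-2,2]$ is invariant under Eq. (2). Throughout, $R$ is small enough, and $c,C$ denote positive constants independent of $R$.

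On the upward sweep, the lower well cannot be left before the field reaches $H_0=H_s-\sigma$. Put $t=0$ at that moment, and set $x=\phi+1/\sqrt3$ and $V=\sigma-\xi\in[0,2\sigma]$. Then

$$\dot x=G(x)+Rt-V(t),\qquad G(x)=x^2(\sqrt3-x),\tag{3}$$

and $x\le0$ for $t\le0$. We will use the elementary bounds

$$G\ge x^2/2\quad(x\le1.2),\qquad G\le2x^2\quad(|x|\le1/4),\tag{4}$$

$$G(x_1)-G(x_2)\le-\sqrt3\,(x_1-x_2)(|x_1|+|x_2|)\le-\sqrt3\,(x_1-x_2)^2\quad(x_2\le x_1\le0).\tag{5}$$

The *switching time* $\tau$ is the first time at which $\phi=1/\sqrt3$, i.e., $x=2/\sqrt3$. The drift at this point is positive for $t\ge0$, so the system does not return during the upward sweep. The *delay* is $h_*=R\tau$.

Once $Rt\ge2\sigma+R^{2/3}$, we have $\dot x\ge x^2/2+R^{2/3}$ until the switch. Hence

$$h_*\le2\sigma+6R^{2/3}<2H_s<1,\tag{6}$$

and $\phi\in[1,2]$ when the field turns. The reflection $(\phi,H,\xi)\to(-\phi,-H,-\xi)$ therefore maps the downward sweep to an upward sweep with noise $-\xi$. All our estimates hold uniformly in the initial state, even if it depends on the noise, so they apply to both sweeps.

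At a frozen field $H\le H_0$, Eq. (5) shows that all solutions started in $[-2,-1]$ in the remote past merge into one stationary solution $\phi_-^H(t)$. Likewise there is an upper solution $\phi_+^H(t)$ for $H\ge-H_0$. We define

$$m_\pm(H)=\langle\phi_\pm^H\rangle,\qquad A_0=\int_{-H_0}^{H_0}(m_+-m_-)\,dH>0.\tag{7}$$

### B. Origin of a noise-dependent exponent

The mechanism can be seen heuristically. At excess field $h=Rt$ and with $V=0$, crossing the bottleneck at $x=0$ takes a time of about

$$L(h)=\frac{\pi}{3^{1/4}\sqrt h}.\tag{8}$$

Without noise, the balance $h/R\sim L(h)$ gives the exponent $2/3$. With noise, the system must wait until $\xi$ stays near $\sigma$ for a time $L(h)$. If this wait grows as $L^a$, the balance becomes $h/R\sim h^{-a/2}$, and the exponent is $2/(2+a)$.

The long stays that help the upward sweep also obstruct the downward sweep. This competition limits the area exponent. The next two sections prove these statements.

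## II. ARBITRARY BOUNDED NOISE

### A. Delay and loop area

Call a time interval of length $\ell$ a *run* if the integral of $V$ over it is at most $1/\ell$. A subinterval of a run is a run. Let $W(\ell)\ge\ell$ be the first time by which a run of length $\ell$ has been completed inside $[0,\infty)$. Define

$$Q_R(h)=P\big[W(h^{-1/2})>h/R\big],\qquad J_+(R)=\int_0^1Q_R(h)\,dh,\tag{9}$$

and let $J_-$ be the same integral for $-\xi$. These quantities involve the noise alone. The function $Q_R$ is nonincreasing and equals $1$ for $h<R^{2/3}$, so $J_\pm\ge R^{2/3}$.

**Theorem 1.** *For every stationary noise with $|\xi|\le\sigma<H_s$,*

$$Q_R(8h)\le P(h_*>h)\le Q_R(h/80)\qquad(0<h\le1/8),\tag{10}$$

$$c\,(J_++J_-)\le\langle A\rangle-A_0\le C\,(J_++J_-).\tag{11}$$

The proof starts from a deterministic statement.

**Lemma 1.** *(a) If $\ell\ge1$, $R\bar t\le1/(8\ell^2)$, and $[0,\bar t\,]$ contains no run of length $\ell$, then $\tau>\bar t$.*

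*(b) If $[s,s+\ell]$ is a run and $Rs\ge40/\ell^2$, then $\tau\le s+\ell$.*

*Proof.* (a) Put $\eta=1/(4\ell)$. In the strip $|x|\le\eta$, Eq. (4) gives $\dot x\le\eta/\ell-V$. Rising by $\eta$ inside the strip therefore takes a time at least $\ell$.

Consider a window $[k\ell,(k+1)\ell]$ that begins with $x\le0$. Then $x\le\eta$ throughout the window. If $x\le-\eta$ at some moment, the window ends with $x\le0$. Otherwise $x$ stays in the strip, and its final value is at most $\eta-\int V<\eta-1/\ell<0$. By induction, $x\le\eta$ on $[0,\bar t\,]$, including a last incomplete window.

(b) Put $I(t)=\int_s^tV\in[0,1/\ell]$ and $y=x+I$. Before the switch,

$$\dot y\ge\tfrac12(y-I)^2+\frac{40}{\ell^2}\ge\frac{y^2}{4}+\frac{39.5}{\ell^2}.$$

Any solution of this inequality diverges within a time $2\pi\ell/\sqrt{39.5}<\ell$, so the switch must occur first. ∎

*Proof of Theorem 1.* Lemma 1(a) with $\ell=(8h)^{-1/2}$ and $\bar t=h/R$ gives the lower bound in Eq. (10).

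For the upper bound take $\ell=(80/h)^{1/2}$. If $h_*>h$, Lemma 1(b) excludes a run of this length in $[h/2R,\,h/R]$. By stationarity, this event has probability $P[W(\ell)>h/2R]\le Q_R(h/80)$. The upper bound holds for all $h>0$. Integrating and using Eq. (6), we get

$$J_+/8\le\langle h_*\rangle\le80J_+.\tag{12}$$

In Sec. S1 of the Supplemental Material we prove the identity

$$\langle A\rangle-A_0=B_++B_-+O\big(R\ln(1/R)\big),\qquad B_+=R\Big\langle\int_0^\tau\big[\phi_+^{H(t)}(t)-\phi(t)\big]dt\Big\rangle,\tag{13}$$

where $B_-$ is the same quantity for the reflected downward sweep. The integrand lies between $d=\Phi_+(H_s-2\sigma)-1/\sqrt3>0$ and $4$. Thus $d\langle h_*\rangle\le B_+\le4\langle h_*\rangle$. Since $J_\pm\ge R^{2/3}$, the error term is negligible, and Eq. (11) follows. ∎

Call the noise *saturating* if $W(\ell)<\infty$ almost surely for every $\ell$, for both $\xi$ and $-\xi$. By Eq. (11), $\langle A\rangle\to A_0$ as $R\to0$ exactly when the noise is saturating. An ergodic noise is saturating if runs of every length have positive probability at both extremes.

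Theorem 1 also gives a necessary and sufficient condition for a power law in the delay. Let $w(\ell)$ be the median of $W(\ell)$. By Eq. (10), the median delay is, within constant factors, the inverse of the increasing function $h\mapsto h/w(h^{-1/2})$, evaluated at $R$. For $\gamma>0$, therefore,

$$\operatorname{median}(h_*)=R^{\gamma+o(1)}\iff w(\ell)=\ell^{\,a+o(1)},\qquad\gamma=\frac{2}{2+a}.\tag{14}$$

Since $W(\ell)\ge\ell$, we have $a\ge1$ and $\gamma\le2/3$.

### B. A gap below the mean-field exponent

Let $p(\ell)$ be the probability that $[0,\ell]$ is a run.

**Theorem 2.** *Suppose that $\langle A\rangle-A_0=O(R^g)$ for some $g>0$. Then $p(\ell)\ge c\,\ell^{\,3-2/g}$ for all large $\ell$, and*

$$g\le\gamma_*=\frac{\sqrt{17}-3}{2}=0.5615\ldots\tag{15}$$

*Proof.* A run of length $2\ell$ contains one of the intervals $[k\ell,(k+1)\ell]$. Hence

$$P[W(2\ell)\le\bar t\,]\le(\bar t/\ell)\,p(\ell).\tag{16}$$

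By Theorem 1, $J_\pm\le CR^g$. Since $hQ_R(h)\le J_+$ for $h\le1$, the choice $h=2CR^g$ gives $Q_R(h)\le1/2$. Apply Eq. (16) with $2\ell=h^{-1/2}$ and $\bar t=h/R$:

$$p(\ell)\ge\frac{R\ell}{2h}\ge c\,\ell^{\,3-2/g}.$$

As $R$ varies, $\ell$ takes all large values. This proves the first claim.

Now suppose that $[0,\sigma/R]$ is a run of $\xi$. For the noise $-\xi$, the function $V$ is replaced by $2\sigma-V$. Its integral over any subinterval of length $\sigma^{-1/2}$ is at least $2\sqrt\sigma-R/\sigma>\sqrt\sigma$. So $-\xi$ has no run of length $\sigma^{-1/2}$ in $[0,\sigma/R]$. By Eq. (9),

$$CR^g\ge J_-\ge\sigma\,p(\sigma/R)\ge c\,R^{2/g-3}.$$

Letting $R\to0$ gives $g\le2/g-3$, which is Eq. (15). ∎

Thus no saturating noise, however weak, has an area exponent in $(\gamma_*,2/3]$.

Moreover, if $p(\ell)$ decays faster than every power, there is no power law at all. This covers irreducible finite-state Markov noise with extreme values $\pm\sigma$. There $p(\ell)$ decays exponentially, by the standard large-deviation bound for time averages.

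## III. RENEWAL NOISE

We now show that every exponent allowed by Theorem 2 occurs. Let $\xi$ alternate between $\sigma$ and $-\sigma$, with independent sojourn times distributed as $S$, where

$$S\ge s_0>0,\qquad P(S>s)\sim c_0s^{-a},\qquad a>1,\qquad\bar S=\langle S\rangle.\tag{17}$$

We use the stationary version of this process. The sign at $t=0$ is unbiased, and the remaining sojourn has tail $\bar S^{-1}\int_s^\infty P(S>s')\,ds'$. This noise is symmetric, ergodic and saturating. Define

$$\gamma=\frac2{2+a},\qquad K=\frac{c_0}{(a+2)\bar S}\Big(\frac{\sqrt3}{\pi^2}\Big)^{a/2},\qquad h_R=\Big(\frac RK\Big)^\gamma,\qquad\Delta=m_+(H_0)-m_-(H_0).$$

**Theorem 3.** *As $R\to0$,*

$$P(h_*>z\,h_R)\to\exp(-z^{1/\gamma})\qquad(z>0),\tag{18}$$

$$\langle A\rangle-A_0=\big[2\Delta\,\Gamma(1+\gamma)+o(1)\big]h_R+\big[C_a+o(1)\big]R^{a-1}.\tag{19}$$

*The second term is absent for $a\ge2$. For $1<a<2$,*

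$$C_a=\frac{c_0}{(a-1)\bar S}\int_0^{2\sigma}h^{1-a}\,(\Phi_+-\Phi_-)(H_s-2\sigma+h)\,dh.\tag{20}$$

The area exponent is therefore

$$\gamma_A=\min\Big\{a-1,\ \frac{2}{2+a}\Big\}.\tag{21}$$

It rises from $0$ to $\gamma_*$ as $a$ increases to $a_*=1+\gamma_*$, and then falls back toward $0$. Together with Theorem 2, this shows that **the positive area exponents of saturating noise form exactly the interval $(0,\gamma_*]$.**

### A. Switching field

We first prove Eq. (18). Put $n=h_R/R$, so that $R^{-1/3}=o(n)$ and $Knh_R^{a/2}=1$.

Call the sojourns at $+\sigma$ *favorable*. Let $t_k$ and $S_k$ be the start and the length of the $k$th favorable sojourn that begins after $t=0$. Fix $\delta\in(0,1/4]$ with $4\delta^2\le\sigma$ and $2\delta\le\sigma s_0$. Let $\tau_\delta\le\tau$ be the first time at which $x=\delta$. We use two facts.

(i) In an unfavorable sojourn with $Rt\le\sigma/2$, we have $\dot x\le-\sigma$ for $|x|\le\delta$. A complete such sojourn that begins with $x<\delta$ thus keeps $x<\delta$ and ends with $x\le-\delta$.

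(ii) In a favorable sojourn, $\dot x=G+Rt$. Substituting $x=\sqrt h\,y$ and using Eq. (4) for dominated convergence, we find that for fixed $-\infty\le x_1<0<x_2\le1.2$,

$$\int_{x_1}^{x_2}\frac{dx}{G(x)+h}\sim L(h)\qquad(h\to0).$$

Set $h_k=2\bar SRk$. Let $E(\rho)$ be the event that $S_k<\rho L(h_k)$ for all $k$ with $h_k\le zh_R$. The probabilities $P[S\ge\rho L(h_k)]$ are uniformly small. Their sum is asymptotic to

$$\frac{c_0\rho^{-a}}{2\bar SR}\int_0^{zh_R}\Big(\frac{\sqrt3\,h}{\pi^2}\Big)^{a/2}dh=\rho^{-a}z^{1/\gamma}.$$

By independence, $P[E(\rho)]\to\exp(-\rho^{-a}z^{1/\gamma})$.

Fix a small $\varepsilon>0$. By the strong law of large numbers there is a fixed $k_0\ge2$ such that, with probability at least $1-\varepsilon$,

$$(1-\varepsilon)h_k\le Rt\le(1+\varepsilon)h_k\qquad\text{for all }t\in[t_k,t_{k+1}]\text{ and all }k\ge k_0.$$

The earlier sojourns do not matter. Indeed, on any bounded time interval $x<\delta$ for small $R$, by Eq. (4). So with probability tending to one, $\tau_\delta>t_{k_0}$, $x(t_{k_0})\le-\delta$, and no $k<k_0$ violates $E(\rho)$. Outside an event of probability $\varepsilon+o(1)$, we then have the following.

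- On $E(1-2\varepsilon)$, each favorable sojourn with $k\ge k_0$ and $h_k\le zh_R$ is shorter than $(1-\varepsilon)L((1+\varepsilon)h_k)$. By (ii) it cannot carry $x$ from $-\delta$ to $\delta$, and by (i) the next sojourn resets $x$. Hence $\tau_\delta\ge(1-\varepsilon)zn$.
- Outside $E(1+3\varepsilon)$, one of these sojourns lasts at least $(1+\varepsilon)L((1-\varepsilon)h_k)$. By (ii) it forces the switch. Hence $\tau\le(1+\varepsilon)zn$.

Letting $\varepsilon\to0$ shows that $\tau/n$ and $\tau_\delta/n$ both have the limit law (18). Since they are ordered, we also obtain

$$(\tau-\tau_\delta)/n\to0\quad\text{in probability}.\tag{22}$$

### B. Loop area

We now prove Eq. (19). Let $U$ be the time left in the sojourn at $t=0$ if that sojourn is unfavorable, and let $U=0$ otherwise. Split the integral in $B_+$ at $\min(\tau,U)$. Call the early part $B'$ and the late part $B''$.

In Secs. S2 and S3 we show that $(\tau-U)^+/n$ is uniformly integrable, and that

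$$\frac1n\int_0^\tau\big[\phi_+^{H(t)}-\phi\big]dt-\frac{\Delta\,\tau}{n}\to0\quad\text{in probability}.\tag{23}$$

The integrand is bounded, $U/n\to0$ in probability, and the law (18) has mean $\Gamma(1+\gamma)$. Hence $B''\sim\Delta\,\Gamma(1+\gamma)\,h_R$.

For the early part we use

$$P(U>h/R)\sim\frac{c_0}{2(a-1)\bar S}\Big(\frac Rh\Big)^{a-1},$$

together with the bound $P(U>h/R)\le C(R/h)^{a-1}$, valid for all $h>0$. For $a\ge2$, Eq. (6) gives $B'\le4R\langle\min(U,1/R)\rangle=O(R\ln(1/R))$, which is $o(h_R)$.

For $1<a<2$, fix $0<h<2\sigma$ and put $u=H_s-2\sigma+h<H_s$. On the event $U>h/R$, the total force on $[0,h/R]$ is $H_s-2\sigma+Rt$, so $x$ stays nonpositive. By the contraction estimate (S1),

$$\phi(h/R)\to\Phi_-(u),\qquad\phi_+^{H_0+h}(h/R)\to\Phi_+(u),$$

uniformly on this event. Fields $h>2\sigma$ do not contribute in the limit, by Eq. (6). Since $h^{1-a}$ is integrable at zero, dominated convergence gives $B'\sim C_aR^{a-1}/2$.

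By symmetry, $B_-$ has the same asymptotics as $B_+$. Equation (13) now gives Eq. (19). ∎

### C. Added white noise

The switching law survives when the white noise of Ref. [1] is also present.

**Proposition 4.** *Add Gaussian white noise of covariance $2D\,\delta(t-t')$ to Eq. (2). If $D\ln(1/R)=o(R^{3\gamma/2})$, then Eq. (18) still holds.*

*Proof.* Let $Z$ be the Ornstein–Uhlenbeck process driven by this white noise, with relaxation rate $\sqrt{h_R}$ and with $Z=0$ at the start of the sweep. By the standard Gaussian maximal bound, $\sup Z^2$ over the sweep is $O(Dh_R^{-1/2}\ln(1/R))=o(h_R)$ in probability. So $|Z|\le\varepsilon_R\sqrt{h_R}$ with probability tending to one, for some $\varepsilon_R\to0$.

The variable $y=x-Z$ obeys

$$\dot y=G(y+Z)+\sqrt{h_R}\,Z+Rt-V.$$

For $-2\le y\le1.2$ we have $|G(y+Z)-G(y)|\le C\varepsilon_R(y^2+h_R)$. By Eq. (4), $y$ therefore lies between the solutions of

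$$\dot y=(1\pm C\varepsilon_R)\,G(y)+Rt-V\pm C\varepsilon_Rh_R$$

until it reaches $1.2$. Each of these is Eq. (3) with $G$ multiplied by $1+o(1)$ and the time origin shifted by $o(n)$. Neither change affects Sec. III A, whose argument gives the same law for reaching any level in $[\delta,1.2]$. The switch of $x$ occurs after $y$ reaches $\delta$ and before it reaches $1.2$. ∎

## IV. DISCUSSION

Table I compares these results with the known cases.

**TABLE I.** Exponents as $R\to0$.

| Noise | Median delay | Mean area |
|---|---|---|
| None [2] | $2/3$ | $2/3$ |
| Gaussian white, fixed strength [6] | loop closes | $1$ |
| Bounded, finite-state Markov | no power law | no power law |
| Renewal, $1<a<a_*$ | $2/(2+a)$ | $a-1$ |
| Renewal, $a\ge a_*$ | $2/(2+a)$ | $2/(2+a)$ |
| Any saturating noise | $\le2/3$ | $\le(\sqrt{17}-3)/2$ |

Sojourn times of the form (17) arise naturally from activated motion. In the trap model [9], $S=s_0e^{E/T}$, with barriers $E$ exponentially distributed with mean $T_g$. Then $a=T/T_g$, and for $T\ge a_*T_g$,

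$$\gamma_A=\frac{2T_g}{2T_g+T}.$$

The exponent falls continuously as thermal agitation increases. It equals $1/3$ at $T=4T_g$ and $0.2$ at $T=8T_g$. In this setting the trend reported in Ref. [1] is an exact asymptotic law. The exponent is set by the time statistics of the noise and does not depend on $\sigma$.

The mechanism can be tested. The index $a$ can be read from a noise record. In addition, Eq. (18) ties the cycle-to-cycle scatter of the delay to its exponent. For the limit law, the ratio of standard deviation to mean is $[\Gamma(1+2\gamma)/\Gamma(1+\gamma)^2-1]^{1/2}$, about $0.36$ for $\gamma=1/3$.

Several ideas used here come from earlier work. Escape under Markov telegraph noise and the sharp thresholds produced by bounded noise were studied in Refs. [10,11]. The Riccati transformation relates passage through a quadratic bottleneck to nodes of a random Schrödinger equation [12]. In that language, our runs are the rare intervals behind Lifshitz tails [13], and heavy-tailed potentials were considered in Ref. [14]. Accumulating an escape rate along a ramp goes back to Kurkijärvi [15], and Eq. (18) justifies that procedure for this noise. To our knowledge, the two-sided area estimate, the bound $\gamma_*$ and the exponents (21) are new.

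Our results have limits. They do not establish a noise-dependent asymptotic exponent for white noise of fixed strength, and they do not show that renewal noise is responsible for the NdNiO$_3$ data. For a non-saturating forcing, such as a periodic one, the quasistatic area differs from Eq. (7), and Theorem 2 does not restrict the exponent. Spatial fluctuations are not included.

## V. CONCLUSIONS

Power-law hysteresis with a nonuniversal exponent does occur at a noisy saddle-node as a true slow-sweep limit. For saturating bounded noise it requires algebraically persistent stays of the noise at its extremes. Each such stay helps one half of the cycle and obstructs the other, which caps the area exponent at $(\sqrt{17}-3)/2$. Renewal telegraph noise realizes every positive exponent up to this value, with exactly determined amplitudes and switching statistics.

---

## SUPPLEMENTAL MATERIAL

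### S1. The area identity

Compare the swept solution with a solution at the field frozen to its value at time $t$. At an earlier time $s$, their forces differ by $R(t-s)$. If the difference quotient of the drift between them is at most $-\kappa$ on $[s_1,t]$, then their distance at time $t$ is at most

$$\frac{R}{\kappa^2}+4e^{-\kappa(t-s_1)}.\tag{S1}$$

*Before $H_0$.* Let $h=Rt<0$ and $H=H_0+h$. The stationary solution obeys $\phi_-^H\le\Phi_-(H+\sigma)$. Its coordinate $x_-$ therefore satisfies $4x_-^2\ge G(x_-)\ge|h|$.

The swept solution has $x\le0$, so Eq. (5) allows $\kappa=\sqrt{|h|}/2$, with $s_1$ the start of the sweep. The distance is also at most $4$. Integrated over $H$, the first term of Eq. (S1) contributes $\int\min(4,4R/|h|)\,dh=O(R\ln(1/R))$. The second contributes $O(R)$.

*After the switch.* For $H\ge H_0$ we have $\phi_+^H\ge1/\sqrt3+d$, and for $t\ge\tau$ we have $\phi\ge1/\sqrt3$. The difference quotient is

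$$1-\big[\phi^2+\phi\,\phi_+^H+(\phi_+^H)^2\big]\le-\sqrt3\,d.$$

Equation (S1), with $\kappa=\sqrt3d$ and $s_1=\tau$, gives an integrated error $O(R)$.

The interval $0<t<\tau$ is accounted for exactly by $B_+$. Up to $O(R\ln(1/R))$, the two sweeps thus give

$$\int\langle\phi_{\rm up}\rangle\,dH=\int_{-3H_s}^{H_0}m_-\,dH+\int_{H_0}^{3H_s}m_+\,dH-B_+,$$

$$\int\langle\phi_{\rm down}\rangle\,dH=\int_{-3H_s}^{-H_0}m_-\,dH+\int_{-H_0}^{3H_s}m_+\,dH+B_-.$$

Subtracting gives Eq. (13).

### S2. Uniform integrability

For $k\ge2$ we have $t_k\ge2(k-1)s_0\ge ks_0$. Let $N$ be the first $k\ge2$ with $S_k\ge[40/(ks_0R)]^{1/2}$. Lemma 1(b) gives $\tau\le t_{N+1}$.

Each $k\ge n$ meets this condition independently, with probability at least $c\,h_R^{a/2}=c/(Kn)$. Hence $\langle(N-m)^+\rangle\le Cne^{-cm/n}$ for integers $m\ge n$.

The index $N$ is a stopping time for the independent cycles, each made of a favorable sojourn and the next unfavorable one. Wald's identity gives

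$$\big\langle t_{N+1}-t_{\min(N,m)+1}\big\rangle=2\bar S\,\langle(N-m)^+\rangle\le Cne^{-cm/n}.$$

Take $m=\lceil Mn\rceil$. For fixed $M$, the variables $(t_{m+1}-t_1)/n$ are uniformly integrable, being bounded multiples of averages of identically distributed integrable variables. The remainder has mean at most $Ce^{-cM}$ after division by $n$. Since $M$ is arbitrary, $(t_{N+1}-t_1)/n$ is uniformly integrable.

If the sojourn at $t=0$ is unfavorable, then $t_1=U$. If it is favorable, there are two cases. When it lasts beyond $2(40/R)^{1/3}$, Lemma 1(b) forces the switch by that time. Otherwise $t_1\le2(40/R)^{1/3}+S'$, where $S'$ is the next sojourn and has mean $\bar S$. In all cases,

$$(\tau-U)^+\le2(40/R)^{1/3}+S'+(t_{N+1}-t_1).$$

Since $R^{-1/3}=o(n)$, the variables $(\tau-U)^+/n$ are uniformly integrable.

### S3. Averaging before the switch

Fix $0<t\le\tau_\delta$, and put $v=\phi-\phi_-^{H_0}$. On $[0,t]$ we have $x\le\delta$, so $G(x)\le G(\min(x,0))+\sqrt3\delta^2$. Whenever $v>\delta$, Eq. (5) then gives

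$$\dot v\le Rt+\sqrt3\,\delta^2-\sqrt3\,(v-\delta)^2.$$

Whenever $v<0$, it gives $d|v|/ds\le-\sqrt3\,v^2$.

A solution of $\dot y=\sqrt3(b^2-y^2)$ with $b\ge0$, started from any nonnegative value, is at most $b+1/(\sqrt3t)$ at time $t$. Therefore

$$|\phi(t)-\phi_-^{H_0}(t)|\le2\delta+\sqrt{Rt}+1/t.$$

The contraction on the upper branch in Sec. S1 also gives $|\phi_+^{H(t)}-\phi_+^{H_0}|\le Rt/(\sqrt3d)$.

The stationary solutions are functions of an ergodic noise. By Birkhoff's theorem, the time average of $\phi_+^{H_0}-\phi_-^{H_0}$ converges almost surely to $\Delta$. Moreover, $\tau\to\infty$ and $R\tau\to0$ in probability, and the interval $[\tau_\delta,\tau]$ is negligible by Eq. (22).

The left side of Eq. (23) is thus bounded in absolute value by $2\delta\,\tau/n$, plus a term that vanishes in probability. Since $\tau/n$ converges in law and $\delta$ can be arbitrarily small, Eq. (23) follows.
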